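# A short proof of the central limit theorem for traces of polynomials in Wishart matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryc proved that traces of polynomials in independent complex Wishart matrices with general covariances are jointly asymptotically normal. We deduce this from one linear recursion, obtained by differentiating the Laplace transform that defines the Wishart law. The proof uses no Wick expansion, maps, joint cumulants or concentration estimates. The only limit theorems it quotes are the method of moments and the Cramér–Wold theorem.

## 1. Introduction

### 1.1 The theorem

Write $\operatorname{Tr}$ for the trace of an $N\times N$ matrix, and $\operatorname{tr}=N^{-1}\operatorname{Tr}$. Let $\Sigma$ be positive definite. A random Hermitian matrix $W$ has the complex Wishart law $\mathcal W_N(\Sigma,p)$ if

$$
\mathbb E\, e^{\operatorname{Tr}(\theta W)}=\det(I-\theta\Sigma)^{-p} \tag{1}
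$$

for all Hermitian $\theta$ such that $\Sigma^{-1}-\theta$ is positive definite.

**Theorem.** *Fix $s$. For each $N$, let $C_1,\dots,C_s$ be deterministic positive definite $N\times N$ matrices, and let $W_r\sim\mathcal W_N(C_r/N,\,p_r)$, $1\le r\le s$, be independent. Assume that, as $N\to\infty$,*

- *each ratio $p_r/N$ converges;*
- *each mixed moment $\operatorname{tr}(C_{r_1}\cdots C_{r_m})$ converges.*

*Let $q_1,\dots,q_d$ be fixed noncommutative polynomials with complex coefficients in $W_1,\dots,W_s,C_1,\dots,C_s$, and let $Z_N=(\operatorname{Tr}q_1,\dots,\operatorname{Tr}q_d)$. Then*

$$
Z_N-\mathbb EZ_N\ \longrightarrow\ X+iY\quad\text{in distribution},
$$

*where $(X,Y)$ is a centered, possibly degenerate, Gaussian vector in $\mathbb R^d\times\mathbb R^d$.*

The main theorem of Bryc [4] is the case where $p_r=\lceil\lambda_rN\rceil$ with $\lambda_r>0$ and the $q_j$ involve only the $W_r$. As in [4], the $C_r$ need not commute and their norms need not be bounded.

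### 1.2 Previous proofs

For one real matrix with identity covariance, the result goes back to Arharov and Jonsson; see [4] for the history. For identity covariance in the complex case, Cabanal-Duvillard [6] treated two matrices by stochastic calculus, and Mingo and Nica [18] treated any number.

**Genus expansion.** The simplest proof I know in the generality of the theorem is the genus expansion, as carried out in [4] following [18]. It has four stages:

1. Represent the $W_r$ by Gaussian matrices.
2. Expand moments over permutations by Wick's formula.
3. Identify joint cumulants with sums over connected hypermaps.
4. Bound the power of $N$ using the nonnegativity of the genus.

The same method handles compound and real Wishart matrices [5, 19, 20]. It also supplies the polynomial case in recent work on smooth statistics of Gaussian ensembles [9].

**Loop equations.** For related ensembles, integration by parts gives another route [11, 13, 14, 16]. The equation for a single trace contains products of two traces. These proofs therefore identify the first-order limit, bound the fluctuations by concentration or by a separate induction, and linearize around the limit.

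**Stein's method.** Chatterjee [7] treats linear statistics of Wishart matrices, and Grzybowski and Meckes [10] give a short proof for the Gaussian ensembles. Both obtain rates of convergence. Both rely on a general normal approximation theorem together with norm or concentration estimates.

### 1.3 What is new

The contribution is the proof. It rests on the following observation.

> Weight the expectation by the formal series $e^{tN^2\operatorname{tr}q}$ and normalize it to have total mass one. On products of normalized traces, the loop equation is then a linear recursion with convergent coefficients. Each term either lowers the degree or carries a factor $t$. Hence every Taylor coefficient of every such expectation converges. For the observable $\operatorname{tr}q$, these coefficients are, up to factorials, $N^{k-2}$ times the cumulants $\kappa_k$ of $\operatorname{Tr}q$.

One induction thus gives both the convergence of the variance and the vanishing of all higher cumulants. None of the four stages of the genus expansion is needed. Neither are the first-order limit, the fluctuation bounds and the linearization of the usual loop-equation proofs.

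The ingredients are classical. Identity (2) below is a complex form of the Stein–Haff identity [15]; see also [1]. Loop equations for products of traces come from Makeenko and Migdal [17], and Chatterjee [8] uses their linear finite-$N$ form in lattice gauge theory. Formal exponential weights come from [3] and also appear in [4]. The limiting nonlinear equation for Gaussian matrix models is solved order by order in [12]. I have not found these ingredients combined into the argument below, and no result of these papers is assumed.

We use two textbook facts [2, §§29–30].

- **Method of moments.** If all moments of a sequence of real random variables converge to those of a normal law, then the sequence converges in distribution to that law.
- **Cramér–Wold.** Random vectors $V_N$ converge in distribution to $V$ if $u\cdot V_N$ converges in distribution to $u\cdot V$ for every $u$.

## 2. Proof of the theorem

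### Step 1. Integration by parts

Let $W\sim\mathcal W_N(\Sigma,p)$. Regard its $N^2$ entries as separate variables, and write $\partial_{kl}=\partial/\partial W_{kl}$. We claim that for every polynomial $f$ in these variables,

$$
\mathbb E[W_{ij}f]=p\,\Sigma_{ij}\,\mathbb Ef+\sum_{k,l}\mathbb E\big[W_{il}\,\Sigma_{kj}\,\partial_{kl}f\big]. \tag{2}
$$

Since (1) is finite near $0$, we have $\mathbb Ee^{\delta\|W\|}<\infty$ for some $\delta>0$. So all moments exist, and we may differentiate in $\theta$ under the expectation. By analytic continuation, (1) holds for all small complex matrices $\theta$.

Put $e_\theta=e^{\operatorname{Tr}(\theta W)}$. Differentiating (1) gives

$$
\mathbb E[We_\theta]=p\,\Sigma(I-\theta\Sigma)^{-1}\,\mathbb Ee_\theta .
$$

Multiplying on the right by $I-\theta\Sigma$, we get

$$
\mathbb E[We_\theta]=p\,\Sigma\,\mathbb Ee_\theta+\mathbb E[W\theta\Sigma\,e_\theta].
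$$

Since $\partial_{kl}e_\theta=\theta_{lk}e_\theta$, the $(i,j)$ entry of this identity is (2) for $f=e_\theta$. Every monomial in the entries of $W$ is a $\theta$-derivative of $e_\theta$ at $\theta=0$, so (2) follows.

### Step 2. The same identity for traces

A *word* is a finite, possibly empty, product of the letters $W_1,\dots,W_s,C_1,\dots,C_s$. Fix an index $r$ and a word $v$, and abbreviate $W=W_r$, $C=C_r$, $p=p_r$. Define the derivation

$$
D=\sum_{k,l}(CvW)_{kl}\,\partial_{kl}.
$$

On a word $w$, it replaces one occurrence of $W$ at a time by $CvW$:

$$
D\operatorname{tr}w=\sum_{w=aWb}\operatorname{tr}(a\,CvW\,b). \tag{3}
$$

Here the sum runs over the occurrences of the letter $W$ in $w$.

Let $g$ be a polynomial in the entries of $W_1,\dots,W_s$. By independence, (2) applies with $\Sigma=C/N$ to $f=v_{ji}\,g$. For this $f$,

$$
\partial_{kl}f=\sum_{v=aWb}a_{jk}b_{li}\,g+v_{ji}\,\partial_{kl}g .
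$$

Summing (2) over $i,j$ and dividing by $N$ gives

$$
\mathbb E[\operatorname{tr}(Wv)\,g]
=\frac pN\,\mathbb E[\operatorname{tr}(Cv)\,g]
+\sum_{v=aWb}\mathbb E[\operatorname{tr}(Ca)\operatorname{tr}(Wb)\,g]
+\frac1{N^2}\,\mathbb E[Dg]. \tag{4}
$$

### Step 3. The induction

A *trace product* is an expression $F=\operatorname{tr}w_1\cdots\operatorname{tr}w_m$, where $m\ge0$ and the $w_i$ are fixed words. Its *degree* is the total number of occurrences of $W_1,\dots,W_s$.

Fix a noncommutative polynomial $q$. For any linear combination $F$ of trace products, define

$$
\langle F\rangle=\frac{\mathbb E\big[F\,e^{tN^2\operatorname{tr}q}\big]}{\mathbb E\big[e^{tN^2\operatorname{tr}q}\big]}
=\sum_{n\ge0}\langle F\rangle_n\,t^n .
$$

These are formal power series in $t$, with expectations taken coefficient by coefficient. The denominator has constant term $1$, so the quotient is well defined. No convergence in $t$ is needed.

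**Lemma.** *For every $n\ge 0$ and every trace product $F$, the number $\langle F\rangle_n$ converges as $N\to\infty$.*

*Proof.* We induct on $n$ and, for fixed $n$, on the degree of $F$.

If $F$ has degree $0$, it is deterministic. Then $\langle F\rangle=F$, which converges by hypothesis.

Otherwise, use cyclicity of the trace to write $F=\operatorname{tr}(Wv)\,G$, where $W=W_r$ for some $r$, $v$ is a word and $G$ is a trace product. Apply (4), coefficient by coefficient, to $g=G\,e^{tN^2\operatorname{tr}q}$. For this $g$,

$$
Dg=\big(DG+tN^2\,G\,D\operatorname{tr}q\big)\,e^{tN^2\operatorname{tr}q}.
$$

Dividing by $\mathbb E\,e^{tN^2\operatorname{tr}q}$, we obtain

$$
\langle F\rangle
=\frac pN\,\langle\operatorname{tr}(Cv)\,G\rangle
+\sum_{v=aWb}\langle\operatorname{tr}(Ca)\operatorname{tr}(Wb)\,G\rangle
+\frac1{N^2}\,\langle DG\rangle
+t\,\langle G\,D\operatorname{tr}q\rangle . \tag{5}
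$$

By (3) and the product rule, each bracket on the right contains a finite linear combination of trace products whose words and coefficients do not depend on $N$.

Take the coefficient of $t^n$ in (5). In the first three terms, every trace product has degree $\deg v+\deg G=\deg F-1$, and the factors $p/N$ and $N^{-2}$ converge. These terms therefore converge by the induction on the degree.

The last term contributes $0$ if $n=0$, and $\langle G\,D\operatorname{tr}q\rangle_{n-1}$ otherwise. This converges by the induction on $n$, which covers trace products of all degrees. $\square$

### Step 4. Conclusion

Suppose that $S=\operatorname{Tr}q$ is real-valued. Its cumulants are defined by the formal series

$$
\log\mathbb Ee^{tS}=\sum_{k\ge1}\kappa_k\frac{t^k}{k!},
$$

so that $\kappa_1=\mathbb ES$ and $\kappa_2=\operatorname{Var}S$. Since $N^2\operatorname{tr}q=NS$,

$$
\langle\operatorname{tr}q\rangle=\frac1{N^2}\,\frac{d}{dt}\log\mathbb Ee^{tNS}
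=\sum_{k\ge1}N^{k-2}\kappa_k\,\frac{t^{k-1}}{(k-1)!}. \tag{6}
$$

By the Lemma, $N^{k-2}\kappa_k$ converges for every $k$. Hence $\kappa_2$ converges to some $\sigma^2\ge0$, and $\kappa_k\to0$ for $k\ge3$. It follows that

$$
\mathbb Ee^{t(S-\mathbb ES)}=\exp\Big(\sum_{k\ge2}\kappa_k\frac{t^k}{k!}\Big)\ \longrightarrow\ e^{\sigma^2t^2/2}
$$

coefficient by coefficient. By the method of moments, $S-\mathbb ES$ converges in distribution to $\mathcal N(0,\sigma^2)$.

Now let $V_N\in\mathbb R^{2d}$ list the real and imaginary parts of $Z_N-\mathbb EZ_N$. All letters are Hermitian, so each adjoint $q_j^*$ is again a fixed polynomial in the letters, and

$$
\operatorname{Re}\operatorname{Tr}q_j=\operatorname{Tr}\frac{q_j+q_j^*}{2},
\qquad
\operatorname{Im}\operatorname{Tr}q_j=\operatorname{Tr}\frac{q_j-q_j^*}{2i}.
$$

Thus, for every $u\in\mathbb R^{2d}$, the variable $u\cdot V_N$ has the form $S-\mathbb ES$ just treated. Its variance converges for every $u$, so by polarization the covariance matrix of $V_N$ converges to a positive semidefinite matrix $K$. We have shown that $u\cdot V_N\to\mathcal N(0,u^{\mathsf T}Ku)$ in distribution. By Cramér–Wold, $V_N\to\mathcal N(0,K)$ in distribution. This proves the theorem. $\blacksquare$

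## 3. Two complements

Neither of these is needed for the proof.

### 3.1 Computing the covariance

The same induction shows that $N^{k-2}\kappa_k$ is a fixed polynomial in $N^{-2}$, the ratios $\rho_r=p_r/N$ and finitely many mixed moments of the $C_r$. Recursion (5) computes this polynomial, although it does not display the hypermap interpretation of its coefficients given in [4].

For example, take $q=W_1W_2$. Two applications of (5) give

$$
\begin{aligned}
\langle\operatorname{tr}(W_1W_2)\rangle&=\rho_1\langle\operatorname{tr}(W_2C_1)\rangle+t\,\langle\operatorname{tr}(C_1W_2W_1W_2)\rangle,\\
\langle\operatorname{tr}(W_2C_1)\rangle&=\rho_2\operatorname{tr}(C_2C_1)+t\,\langle\operatorname{tr}(W_1C_2C_1W_2)\rangle .
\end{aligned}
$$

By (6), the variance is the coefficient of $t$ in the first line. Using (5) at $t=0$ for the remaining expectations, we find

$$
\begin{aligned}
\operatorname{Var}\operatorname{Tr}(W_1W_2)
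&=\rho_1\,\mathbb E\operatorname{tr}(W_1C_2C_1W_2)+\mathbb E\operatorname{tr}(C_1W_2W_1W_2)\\
&=\rho_1\rho_2(\rho_1+\rho_2)\operatorname{tr}\big((C_1C_2)^2\big)+\rho_1\rho_2\big(\operatorname{tr}(C_1C_2)\big)^2 .
\end{aligned}
$$

This agrees with Example 2.2 in the arXiv version of [4].

### 3.2 Real Wishart matrices

The theorem also holds for real Wishart matrices, where the genus expansion involves non-orientable surfaces [5, 20]. The proof above needs only a small change.

Let $W=\sum_{m=1}^p z_mz_m^{\mathsf T}$, with independent real vectors $z_m\sim\mathcal N(0,\Sigma)$. For all small real matrices $\theta$,

$$
\mathbb Ee_\theta=\det\big(I-(\theta+\theta^{\mathsf T})\Sigma\big)^{-p/2},
\qquad
\mathbb E[We_\theta]=p\,\Sigma\big(I-(\theta+\theta^{\mathsf T})\Sigma\big)^{-1}\mathbb Ee_\theta .
$$

Step 1 therefore gives (2) with $\partial_{kl}+\partial_{lk}$ in place of $\partial_{kl}$. In Step 2, the derivation $D$ now replaces $W$ by $CvW+Wv^{\mathsf T}C$, and the right side of (4) gains the term

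$$
\frac1N\sum_{v=aWb}\mathbb E\big[\operatorname{tr}(CaWb^{\mathsf T})\,g\big].
$$

All letters are symmetric, so the transpose of a word is the reversed word. Hence $D$ changes degrees as before, and the new term in (5) has degree $\deg F-1$ and a convergent coefficient. Steps 3 and 4 then apply unchanged.
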